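# Estimating the cost of a metric Steiner forest within 2+ε in near-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given k demand pairs and query access to a metric, we estimate the cost of the optimal Steiner forest within a factor 2+ε in time k·poly(log k, 1/ε). The best previous factor in sublinear time was O(log k). The running time is optimal up to polylogarithmic factors. By known lower bounds for Steiner tree, no fixed factor below 2 is possible in near-linear time.

## 1. Introduction

The input is a list of k demand pairs in an N-point metric (V,d), which is accessed by distance queries. OPT is the least total length of a forest on V that connects every pair. An *estimate within factor c* is a number in [OPT, c·OPT]. Queries, arithmetic operations and random draws take unit time.

| Source | Factor | Queries |
|---|---|---|
| Primal–dual algorithms [1, 2, 3] | 2 | quadratic |
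| Mahabadi, Roghani, Tarnawski, Vakilian [4] | O(log k) | Õ(N^{3/2}) |
| Kiss and Kooroshnezhad (see [5]) | O(log k) | Õ(N^{4/3}) |
| Mahabadi and Tarnawski [5] | O(log k) | Õ(k) |
| **This paper** | **2+ε** | **Õ(k)** |

To my knowledge, no constant factor was known with subquadratically many queries.

**Theorem.** For every ε∈(0,1), a randomized algorithm estimates OPT within factor 2+ε with probability at least 3/4, in worst-case time k·poly(log k, 1/ε). It queries only distances between terminals.

Taking a median of independent runs amplifies the success probability. The exponents of the polynomial are large, and I have not optimized them.

**Optimality.** Any finite factor requires Ω(k) queries, since one pair may carry almost all the cost. For fixed ε,γ>0, factor 2−ε requires Ω(N^{3/2−γ}) queries, even for Steiner tree with k=Θ(N) [6]. The first superlinear bound of this kind is due to [7]. Hence the infimum of the factors achievable in near-linear time is exactly 2.

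**Approach.** Peng, Sohler and Xu [8], building on [9, 10], estimate single-linkage costs as follows. They express the cost through the component counts of a monotone hierarchy. They estimate each count by truncated exploration from sampled points, to an accuracy matched to the level. Monotonicity then lets them examine few levels, although the estimates themselves are not monotone.

We apply this idea to the timed moat-growing process of Könemann, Leonardi, Schäfer and van Zwam [3]. This is single linkage in which points have lifetimes. The integral of its number of active clusters lies between OPT/2 and OPT.

The authors of [4] considered counting active components and identified an obstacle: exploration pays for the volume of a region, whereas OPT may pay only for its radius. Short demands cannot simply be ignored either, since chains of them help to connect long demands. We overcome this in three steps.

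1. Terminals in regions that are very *sparse* at some scale can be deleted (Section 4).
2. Regions that are very *dense* at some scale can be absorbed by a few random points with extended lifetimes. The rest has a local spanner computable in near-linear time (Section 5).
3. A cluster can be explored by testing where a single outside point could influence it (Section 6).

Several tools have precedents. An implicit inverse-density sample is used in [6]. The spanner resembles navigating nets [11]. Extending the growth of selected moats appears in [12, 13], and rounding the process into few phases appears in [14]. The proof below is self-contained.

## 2. Normalization and parameters

Give each demand its own two terminals, called *mates*. Distinct terminals may be at distance zero. Put

$$n=2k,\qquad \delta=1/\lceil 3000/\varepsilon\rceil,\qquad \kappa=9/\delta,\qquad \Gamma=16\kappa/\delta,\qquad D=n\Gamma/\delta .$$

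If all demands have length zero, output zero. Otherwise rescale so that the longest demand has length D, and delete the demands shorter than 2Γ. From now on OPT refers to the remaining instance. The deleted demands have total length at most nΓ=δD≤δ·OPT, so the original optimum lies in [OPT, (1+δ)OPT].

Let X be the set of remaining terminals, in a fixed order. Let ρ_u be half the distance from u to its mate, so Γ≤ρ_u≤D/2. Let B(u,s) be the closed ball of radius s in X. Fix an optimal forest, and write c(T) for the length of a tree T in it. Set

$$L=\lceil\log_2 D\rceil,\qquad \Lambda=\frac{\Gamma L^2}{\delta},\qquad \eta=\frac{\delta}{\Gamma\Lambda L^3},\qquad M=\frac{4L}{\eta}.$$

A *scale* is a number in {1,4,16,…} that is at most D. There are at most L scales.

A *grid time* is a number t=Γ(1+δ)^j<D, with j≥0 an integer. There are at most L/δ grid times, and sums over t range over them. Let r=r(t) be the largest scale at most δt/κ=16t/Γ. Then

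$$\kappa r\le\delta t,\qquad 4t<\Gamma r,\qquad \sum_{t:\,r(t)=s}\delta t\le\Gamma s\quad\text{for every scale }s. \tag{1}$$

The last sum telescopes, because δt is the gap between consecutive terms of the geometric sequence.

## 3. Moat processes

A *process* P is a finite graph with edge lengths ℓ≥0 and vertex lifetimes λ_u∈[0,∞]. Each vertex has a radius y_u(t), initially zero.

- An edge uw is *tight* when y_u+y_w≥ℓ(uw).
- *Clusters* are the connected components of the tight edges.
- A vertex u is *alive* while t<λ_u. A cluster is *active* if it contains an alive vertex.
- Radii in active clusters grow at unit rate. All other radii stay fixed.

The number act_P(t) of active clusters is nonincreasing in t. Define

$$F(P)=\int_0^\infty \mathrm{act}_P(t)\,dt .$$

In inductions we start from singletons and perform simultaneous merges one edge at a time. An edge uw that merges two clusters satisfies y_u+y_w=ℓ(uw) at that moment.

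A process *on Y⊆X* uses the complete graph on Y with lengths d. We write P[U] for the process run on the subgraph induced by U. Attaching a *probe of length b at x* means adding a vertex of infinite lifetime, joined only to x by an edge of length b.

**Lemma 1.** If y_u(t)+y_w(t) is at least the shortest-path distance dist(u,w), then u and w share a cluster at time t.

*Proof.* Every edge xx′ satisfies |y_x−y_{x′}|≤ℓ(xx′). This holds until the edge becomes tight, and afterwards both radii grow together. Hence an edge xx′ of a shortest u–w path satisfies

$$y_x+y_{x'}\ge y_u-\mathrm{dist}(u,x)+y_w-\mathrm{dist}(x',w)\ge\ell(xx').$$

So the whole path is tight. ∎

The next lemma shows that additive errors in distances cause a delay that does not accumulate along paths.

**Lemma 2 (comparison).** Let φ map the vertices of P to those of P′. Suppose numbers e_u≥0 and θ_u∈[0,∞] satisfy:

- (a) dist_{P′}(φu,φw)≤ℓ(uw)+e_u+e_w for every edge uw of P.
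- (b) The P′-cluster of φu is active throughout [e_u,θ_u), for every u.
- (c) λ_w+2e_u≤max(θ_u,θ_w) for all vertices u,w of P.

Let C be a cluster of P at time t, and put Δ=2·max_{u∈C}e_u. Then φ(C) lies in one cluster of P′ at time t+Δ, and

$$y'_{\varphi u}(t+\Delta)\ge y_u(t)+e_u\qquad(u\in C).$$

*Proof.* We use induction over the evolution of P. Initially, (c) gives θ_u≥2e_u, so (b) gives y′_{φu}(2e_u)≥e_u.

Suppose C is active at time t. Choose an alive w∈C, and u∈C with 2e_u=Δ. By (c),

$$\max(e_u,e_w)\le t+\Delta<\max(\theta_u,\theta_w).$$

By (b), the P′-cluster containing φ(C) is active at time t+Δ. Thus growth preserves the claim. If C is inactive, its radii do not change.

When two clusters merge along uw, the new Δ is the larger of their two values. The radius inequalities persist, and they give

$$y'_{\varphi u}(t+\Delta)+y'_{\varphi w}(t+\Delta)\ge\ell(uw)+e_u+e_w .$$

By (a) and Lemma 1, φu and φw share a cluster at time t+Δ. ∎

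Taking e=0 and θ=λ gives **monotonicity**: adding vertices or edges, shortening distances, or extending lifetimes can only enlarge clusters and radii at any given time.

**Lemma 3 (one entry point).** Let U be a set of vertices of P. Let C be the cluster of some v∈U at time t.

1. If C⊆U, then C lies in one cluster of P[U] at time t.
2. Otherwise there is an edge xu, with x∈U and u∉U, such that a probe of length ℓ(xu) attached to P[U] at x shares a cluster with v at time t.

*Proof.* For an edge f leaving U, let P_f be P[U] with the corresponding probe. Call a cluster of P *internal* if it is contained in U. We maintain two invariants.

- Each internal cluster lies in one cluster of P[U], with radii at least those in P. By monotonicity, the same holds in every P_f.
- Each a∈U in a non-internal cluster has an edge f(a) such that, in P_{f(a)}, it lies in the probe's cluster and has radius at least its radius in P.

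Growth preserves both invariants, because an active internal cluster contains an alive vertex of U, and a probe's cluster is always active. If two internal clusters merge, the merging edge is also tight in P[U]. Merging two non-internal clusters requires no change.

Suppose an internal cluster C′ merges with a non-internal one along ab, where a∈C′. If b∈U, put f=f(b); then ab is tight in P_f. If b∉U, put f=ab. The probe's radius equals the current time, which is at least y_b, so the probe's edge is tight. In both cases C′ lies in the probe's cluster in P_f. Assign f to all vertices of C′. ∎

The following is a form of the bounds of [3]. We need part (b) for sets that may contain a terminal without its mate.

**Lemma 4.**

(a) A process P on X with finite lifetimes λ≥ρ satisfies OPT≤2F(P).

(b) Let Y be any set of terminals in one tree T of the optimal forest. The process P on Y with lifetimes ρ satisfies F(P)≤c(T).

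*Proof.* (a) Each u shares a cluster with its mate by time ρ_u. So an inactive cluster never separates mates. The merging edges form a forest. Keep those edges that lie on a path between mates; this is a feasible solution.

A kept edge has length equal to the sum of its endpoints' radii when it merged. The total cost is therefore ∫Σ_{C active}deg(C) dt, where deg(C) counts the kept edges leaving C. At any time, contracting the clusters leaves a forest of kept edges. No inactive cluster has degree one in it, since such a cluster would separate mates. Hence the degrees of the active clusters sum to at most 2·act_P(t).

(b) View T as a continuous tree with a longest path of length 2R. Then ρ_u≤R for all u∈Y. Extend this path to an infinite line by attaching a ray at each end. Give the line weight 1/2 per unit length, and the rest of the tree weight 1 per unit length.

The *moat* of a cluster C is the union of the closed tree-balls of radius y_u around the points u∈C. Tree distances dominate d, so distinct clusters have disjoint moats.

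An active moat gains weight at rate at least 1. If it meets the line, it advances beyond both of its extreme points on the line. Otherwise it advances towards the line.

Growth ends by time R, so at most length R of each ray is covered. The final weight is thus at most (c(T)−R)+R=c(T). ∎

## 4. Landmarks and hubs

For a scale a, let A_a={u∈X : ρ_u≥a}. For u∈A_a define

$$\mathrm{Nb}_a(u)=A_a\cap B(u,a/L),\qquad \nu_a(u)=1/|\mathrm{Nb}_a(u)|.$$

Put ν_a=0 outside A_a, and regard ν_a as a measure on X.

**Lemma 5.** We have ν_a(X)≤2L·OPT/a. Also ν_a(B(u,a))≥1/2 for every u∈A_a.

*Proof.* The first part uses the Caro–Wei argument. Order A_a randomly, and select each u that comes first in Nb_a(u). The expected number selected is ν_a(X), and selected points are more than a/L apart. From each, follow the optimal forest towards its mate for length a/(2L). These segments are disjoint, so at most 2L·OPT/a points are selected.

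For the second part, start at u. While the current point w has some x∈Nb_a(w) with |Nb_a(x)|>2|Nb_a(w)|, move to x. There are at most log₂n≤L−1 moves. At the final point w, the set Nb_a(w) lies in B(u,a) and has measure at least 1/2. ∎

**Landmarks.** For each scale s, each u∈X and each scale a≤s, make Λ independent trials with success probability (a/s)ν_a(u). Put u in Z_s if any of these trials succeeds. Also put one fixed terminal in every Z_s, so that none is empty. The points of Z_s are the *landmarks* of scale s. For every Y⊆X and every scale a≤s,

$$\Pr[Z_s\cap Y=\emptyset]\le \exp\big(-\Lambda a\,\nu_a(Y)/s\big). \tag{2}$$

**Hubs.** Independently for each s and each point of Z_s, mark the point as an *s-hub* with probability η. Let Z*_s be the set of s-hubs, and put

$$\Psi=\sum_s\Gamma s\,|Z_s|,\qquad \Psi^*=\sum_s\Gamma s\,|Z_s^*|.$$

Lemma 5 and s≤OPT give E|Z_s|≤1+2ΛL²·OPT/s≤3ΛL²·OPT/s. Therefore

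$$\mathbb E[\Psi^*]=\mathbb E[\eta\Psi]\le3\delta\,\mathrm{OPT}. \tag{3}$$

Call u *covered at scale s* if d(u,Z_s)≤s. We use the following events.

- **E1.** Every u∈X is covered at every scale s≤ρ_u.
- **E2.** For every x∈X and every scale s≥4, if B(x,(κ−1)s) contains at least M points of Z_{s/4}, then one of the first M is an (s/4)-hub.

Each event consists of at most nL≤D² conditions. A condition of E1 fails with probability at most e^{−Λ/2}≤D^{−4}, by (2) and Lemma 5. A condition of E2 fails with probability at most e^{−ηM}≤D^{−4}. So each event fails with probability at most D^{−2}.

### Lazy evaluation

We reveal landmarks and marks only when needed, and store the answers. To test whether u∈Z_s, we need an array 𝓛 containing B(u,s).

A trial of scale a≤min(s,ρ_u) is performed as follows. With probability 1−a/s, fail. Otherwise draw uniform elements of 𝓛 until one lies in Nb_a(u), and succeed if that element is u. The test stops at the first successful trial. Its answer has the prescribed distribution, independently of earlier tests. We may therefore analyze the output as if all landmarks and marks were drawn in advance.

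The coin tosses take O(nΛL²) time over the whole algorithm. Now consider a sequence of tests that uses one array 𝓛 and stops once g landmarks have been found. Each draw returns the point under test with probability 1/|𝓛|, and every such draw finds a landmark. Hence

$$\text{the expected number of draws in the sequence is at most }g\,|\mathcal L|. \tag{4}$$

### Deleting uncovered terminals

Let G_r be the set of terminals covered at all scales s≤r. For a grid time t, the *reference process* R_t is the process on G_{r(t)} with lifetimes ρ. Put α_t=act_{R_t}(t).

**Lemma 6.** There is a random variable Ξ≥0 with E[Ξ]≤3δ·OPT such that

$$\sum_t\delta t\,\alpha_t\le(1+\delta)\mathrm{OPT}+\Xi .$$

*Proof.* For each optimal tree T, let Y_T consist of its terminals that are covered at all scales s≤c(T). Let P_T be the process on Y_T with lifetimes ρ.

Fix t, and let r=r(t). Choose an alive representative from each active cluster of R_t at time t. Representatives have radius t, so they are pairwise more than 2t apart. Call a representative in T *exceptional* if it is not in Y_T.

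If T contains a representative, then r≤t<c(T), so Y_T⊆G_r. By monotonicity, the representatives in Y_T lie in distinct active clusters of P_T. There are thus at most act_{P_T}(t) of them. Since this function is nonincreasing, Lemma 4(b) gives

$$\sum_T\sum_t\delta t\,\mathrm{act}_{P_T}(t)\le(1+\delta)\sum_TF(P_T)\le(1+\delta)\mathrm{OPT}.$$

Let ξ_t be the number of exceptional representatives, and put Ξ=Σ_t δt·ξ_t. It remains to bound E[ξ_t].

An exceptional representative in T belongs to G_r. It is therefore uncovered at some scale s with 4r≤s≤c(T). Fix T and such an s.

Independently of the landmarks, fix a maximal set Q of terminals of T in A_r with pairwise distances greater than 2r. Assign each representative in T to a point of Q within distance 2r. This assignment is injective, since 4r≤2t.

Cutting an Euler tour of T partitions Q into at most 9c(T)/s groups of diameter at most s/4. Say that a group *fails* if Z_s misses all the balls B(p,r) with p in the group. These balls are disjoint. By (2) and Lemma 5, a group of g points fails with probability at most exp(−Λgr/(2s)).

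A representative assigned to a group that does not fail is within distance 2r+s/4+r≤s of Z_s. So the expected number of representatives that are assigned to a given group and uncovered at scale s is at most

$$g\,e^{-\Lambda gr/(2s)}\le \frac{s}{\Lambda r}.$$

Summing over groups, scales and trees gives E[ξ_t]≤9L·OPT/(Λr). By (1),

$$\mathbb E[\Xi]\le\frac L\delta\cdot\frac{\delta\Gamma}{4}\cdot\frac{9L\,\mathrm{OPT}}{\Lambda}\le3\delta\,\mathrm{OPT}.\qquad∎$$

### Extending lifetimes

Let ρ′_u be (1+δ)²ρ_u rounded up to an integer power of 1+δ. Then ρ′_u≤(1+4δ)ρ_u.

The *extended process* P⁺ is the process on X with lifetimes ρ′, except that the lifetime of every s-hub is raised to at least Γs. For a grid time t, write

$$t'=(1+3\delta)t,\qquad t''=(1+4\delta)t .$$

Let β_t be the number of clusters of P⁺ at time t″ that contain a terminal u with ρ_u>t.

**Lemma 7.** We have

$$\frac{\mathrm{OPT}}2\le(1+4\delta)\Big(\delta\,\mathrm{OPT}+\sum_t\delta t\,\beta_t\Big)+\Psi^* .$$

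*Proof.* By Lemma 4(a), it suffices to bound F(P⁺). At time τ, an active cluster contains either an s-hub with Γs>τ or a terminal u with ρ′_u>τ. Clusters of the first kind contribute at most Ψ* to the integral.

For τ<(1+4δ)Γ, there are at most n clusters of the second kind, and nΓ≤δ·OPT. For τ∈[t″,(1+δ)t″), the inequality ρ′_u>τ implies ρ_u>t, so there are at most β_t of them. After the last such interval there are none. Integrating gives the bound. ∎

The algorithm will estimate a quantity that lies between β_t−|Z*_{r(t)}| and α_t.

## 5. A sparse process around a few landmarks

In Sections 5 and 6, fix a grid time t and put r=r(t). Given S⊆Z_r with |S|≤M, we construct *centers* at each scale s≤r. Each center has a *list* of terminals.

The centers of scale r are the points of S, each with list X. For s=r, r/4, …, 4, do the following for each center x of scale s.

1. Scan B(x,(κ−1)s) in the fixed order, testing membership in Z_{s/4}. Stop if M members are found.
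2. If M members are found, call x *crowded* at this scale, and record the (s/4)-hubs among them.
3. Otherwise, make each member x′ with d(x,x′)≤2s a center of scale s/4, with list B(x′,κs/4). Discard duplicates.

The list of x contains B(x,κs). It therefore contains the new lists and all the balls needed for the membership tests. We use it as the array 𝓛.

Let H be the graph on X that joins each center to every point of its list, with lengths d. Let P_S be the process on H with lifetimes ρ′, raised to at least Γs for each recorded s-hub. By monotonicity, every cluster of P_S lies in a cluster of P⁺ at the same time.

**Lemma 8.** The graph H has at most nML edges. Constructing P_S takes expected time O(nM²L), apart from the coin tosses already counted. The clusters of P_S at any given time, with or without a probe, can be computed by O(L/δ) runs of Dijkstra's algorithm.

*Proof.* We claim that each terminal lies in at most M lists per scale. This is clear at scale r.

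Suppose u is in the list of a center x′ of scale s/4, created by the uncrowded center x. Every center of scale s/4 whose list contains u is within distance κs/2+2s≤(κ−1)s of x. All these centers are in Z_{s/4}, so there are fewer than M of them. This proves the claim and the edge bound.

By (4), processing a center takes expected time O(M) times the size of its list. This gives the construction time.

There are O(L/δ) distinct lifetimes. Consider an interval [τ₀,τ₁) on which the set of alive vertices is constant. Give each edge uw the residual length max(0, ℓ(uw)−y_u(τ₀)−y_w(τ₀)). Let h(u) be the residual distance from u to the alive vertices.

During this interval, a vertex keeps its radius until it becomes active, and then stays active. So u becomes active at time τ₀+h(u), if that is before τ₁. Hence

$$y_u(\tau_1)=y_u(\tau_0)+\max\big(0,\ \tau_1-\tau_0-h(u)\big).$$

One Dijkstra run per interval gives the radii, which determine the clusters. ∎

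Let U_S={u∈G_r : d(u,S)≤r}.

**Lemma 9.** Assume E2. Vertices that share a cluster of R_t[U_S] at time t share a cluster of P_S at time t′.

The same holds after attaching a probe of length ℓ at x∈U_S in the first process and a probe of length b≤ℓ at z∈S in the second, provided d(x,z)≤r. Here the two probes are identified.

*Proof.* Fix u∈U_S, and choose x_r∈S within distance r of u. Suppose s>1 and x_s is an uncrowded center of scale s within distance s of u. Since u∈G_r, some point of Z_{s/4} is within distance s/4 of u. That point is within distance 2s of x_s, so it is a center; call it x_{s/4}. This descent ends at a scale σ=σ(u) such that σ=1 or x_σ is crowded. Put

$$e_u=\kappa\sigma,\qquad\theta_u=\max(\rho'_u,\ 4e_u/\delta).$$

Multiply all lengths and lifetimes of R_t[U_S] by 1+δ. This only rescales time. We check the hypotheses of Lemma 2 for the inclusion of this process into P_S.

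(a) For w∈X, let s be the smallest scale in [σ,r] such that w is in the list of x_s. The path through x_s gives dist_H(u,w)≤d(u,w)+2s. If s>σ, then w is outside the list of x_{s/4}, so d(u,w)>(κ−1)s/4≥2s/δ. In either case,

$$\mathrm{dist}_H(u,w)\le(1+\delta)d(u,w)+2\sigma\le(1+\delta)d(u,w)+e_u .$$

(b) If σ=1, then ρ′_u≥Γ≥4e_u/δ, so u itself is alive until θ_u. Otherwise, E2 provides a recorded (σ/4)-hub within H-distance σ+(κ−1)σ=e_u of u. Its lifetime is at least Γσ/4=4e_u/δ. By Lemma 1, it shares a cluster with u from time e_u onwards. Since u is also alive until ρ′_u, its cluster is active throughout [e_u,θ_u).

(c) For A,B≥0 we have A+B≤max((1+δ)A, (1+1/δ)B). Hence

$$(1+\delta)\rho_w+2e_u\le\max\big((1+\delta)^2\rho_w,\ 4e_u/\delta\big)\le\max(\theta_w,\theta_u).$$

For a probe, take e=r and θ=∞. Its distance to x in the second process is at most b+r≤ℓ+r, so the hypotheses still hold.

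Lemma 2 gives the conclusion by time (1+δ)t+2κr, which is at most t′ by (1). ∎

## 6. Counting clusters by local exploration

Let W be the set of z∈Z_r that are within distance r of some terminal v with ρ_v>t. For a landmark, membership in W is tested in O(n) time. For z₀∈Z_r, the following procedure defines a number f_t(z₀)∈[0,1].

**Explore(t,z₀).** If z₀∉W, return 0. Otherwise set S={z₀} and repeat these steps.

1. If |S|=M, return 0. We say that the exploration *overflows*.
2. Construct P_S. Consider each z∈S and each multiple b of r in [0,2t]. Call (z,b) *open* if a probe of length b, attached to P_S at z, shares a cluster with z₀ at time t′. Each probe is tested separately.
3. In the fixed order, scan the points w∈X∖S that satisfy d(w,z)≤b+3r for some open (z,b). On finding a member of Z_r, add it to S and go to Step 1.
4. If none is found, let I(z₀) be the set of points of S∩W in the P_S-cluster of z₀ at time t′. Return 1/|I(z₀)|.

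There are at most M rounds. By (1), each tests at most MΓ probes. By Lemma 8 and (4), an exploration takes expected time n·poly(L,1/δ).

The exploration is determined by the landmarks and by the hub marks of scales *below* r. It is independent of the marks of scale r. Condition on the landmarks and the lower marks. If the exploration overflows, its final set S then contains no r-hub with probability at most e^{−ηM}≤D^{−4}. There are at most nL/δ≤D² pairs (t,z₀). So the following event fails with probability at most D^{−2}.

- **E3.** For every grid time t, every overflowing exploration has an r(t)-hub in its final set S.

**Lemma 10.** If E1, E2 and E3 hold, then

$$\beta_t-|Z_r^*|\ \le\ \sum_{z\in Z_r}f_t(z)\ \le\ \alpha_t .$$

*Proof of the upper bound.* For each z∈W, fix a terminal v(z) within distance r with ρ_{v(z)}>t. By E1, v(z)∈G_r. Partition W according to the R_t-cluster of v(z) at time t. There are at most α_t classes.

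It suffices to show that, whenever Explore(t,z₀) ends in Step 4, the set I(z₀) contains the whole class of z₀. Each class then contributes at most 1 to the sum.

Let S be the final set, and put U=U_S and v=v(z₀). Note that v∈U. Every point of S is adjacent in H to all other terminals. Therefore:

(∗) If z∈S, ρ_w>t and d(z,w)≤r, then z and w share a cluster of P_S by time r, with or without a probe.

Let C be the R_t-cluster of v at time t. We claim that C⊆U. Otherwise Lemma 3 gives x∈U and u∈G_r∖U such that a probe of length d(x,u), attached to R_t[U] at x, joins v by time t. The probe's edge is then tight, so d(x,u)≤2t.

Choose z∈S within distance r of x, and let b be d(x,u) rounded down to a multiple of r. By Lemma 9 and (∗), the pair (z,b) is open. Since u∈G_r, some w∈Z_r is within distance r of u. Since u∉U, we have w∉S. But

$$d(w,z)\le r+d(u,x)+r\le b+3r,$$

so Step 3 would have found a landmark. This contradiction proves C⊆U.

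By Lemma 3(1), Lemma 9 and (∗), the set C lies in the P_S-cluster of z₀ at time t′.

Now let z₁ be in the class of z₀, so v(z₁)∈C⊆U. Choose z₂∈S within distance r of v(z₁). By (∗), z₂ is in the cluster of z₀, so (z₂,0) is open. Since d(z₁,z₂)≤2r and Step 3 found nothing, z₁∈S. Applying (∗) to z₁ and v(z₁) gives z₁∈I(z₀).

*Proof of the lower bound.* We first show that any r-hub w added during Explore(t,z₀) shares a P⁺-cluster with z₀ at time t″.

When w was added, some open pair (z,b) satisfied d(w,z)≤b+3r. Let P be the process P_S of that round, with this probe attached. Let P′ be P⁺ with the lifetime of w made infinite. Map the probe to w and every terminal to itself. Take e=3r and θ=∞ for the probe. For every terminal, take e=0 and let θ be its lifetime in P.

The hypotheses of Lemma 2 hold. So w and z₀ share a P′-cluster by time t′+6r≤t″. In P⁺ the lifetime of w is at least Γr>4t>t″, so P′ and P⁺ agree up to time t″. This proves the assertion.

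Now take a cluster C counted by β_t that contains no r-hub. There are at least β_t−|Z*_r| such clusters. The cluster C contains some v with ρ_v>t. By E1, some point of Z_r is within distance r of v, and that point lies in C∩W. So C∩W is nonempty.

By E3 and the assertion above, no exploration from a point z₀∈C∩W overflows. By monotonicity, I(z₀)⊆C∩W. Hence f_t(z₀)≥1/|C∩W|, and C contributes at least 1 to the sum. ∎

## 7. The estimator and proof of the Theorem

**Algorithm.** Put q=200L/(δη²). For each grid time t, draw uniform points of X with replacement until q draws have landed in Z_{r(t)}. Let these be z₁,…,z_q, and let J be the total number of draws. Run Explore on each z_i, and compute

$$\widehat m_t=\frac{|X|}{J}\sum_{i=1}^q f_t(z_i),\qquad \widehat\Phi=\sum_t\delta t\,\widehat m_t .$$

Output $(1+\delta)\widehat\Phi/(1/2-273\delta)$, converted to the original units.

**Sampling error.** Condition on all landmarks and marks. Fix t, and put r=r(t), p=|Z_r|/|X| and m_t=Σ_{z∈Z_r}f_t(z).

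The variable J is a sum of q independent geometric variables, so Jp/q has mean 1 and variance at most 1/q. The z_i are independent and uniform in Z_r. So the average $\bar f$ of the values f_t(z_i) has mean m_t/|Z_r| and variance at most 1/q.

By Chebyshev's inequality, both variables are within η of their means, except with probability 2/(qη²). In that case, since $\widehat m_t=|Z_r|\,\bar f\cdot q/(Jp)$, we have

$$|\widehat m_t-m_t|\le3\eta|Z_r| .$$

A union bound over the grid times, together with (1), shows that with probability at least 0.99,

$$\Big|\widehat\Phi-\sum_t\delta t\,m_t\Big|\le3\eta\Psi. \tag{5}$$

**Approximation factor.** By (3), Lemma 6 and Markov's inequality, with probability at least 0.9,

$$\Xi+\Psi^*+\eta\Psi\le90\delta\,\mathrm{OPT}. \tag{6}$$

Thus E1, E2, E3, (5) and (6) all hold with probability greater than 0.88. Assume that they do.

Lemmas 6 and 10 give

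$$\widehat\Phi\le(1+\delta)\mathrm{OPT}+\Xi+3\eta\Psi\le(1+271\delta)\mathrm{OPT}.$$

By (1), we have $\sum_t\delta t\,|Z^*_{r(t)}|\le\Psi^*$. So Lemmas 7 and 10 give

$$\widehat\Phi\ge\frac{\mathrm{OPT}}{2(1+4\delta)}-\delta\,\mathrm{OPT}-2\Psi^*-3\eta\Psi\ge\Big(\frac12-273\delta\Big)\mathrm{OPT}.$$

The original optimum lies in [OPT,(1+δ)OPT]. The output is therefore at least the original optimum, and exceeds it by a factor of at most

$$\frac{(1+\delta)(1+271\delta)}{1/2-273\delta}\le2+3000\delta\le2+\varepsilon .$$

**Running time.** For each grid time, Z_r is nonempty, so E[J]≤qn. By (4), the membership tests use at most qn further draws in expectation. There are at most qL/δ explorations, each taking expected time n·poly(L,1/δ). Since L=O(log(2k/ε)), the total expected time is k·poly(log k,1/ε).

Abort the algorithm if it exceeds ten times this bound. This makes the time bound worst-case and leaves a success probability greater than 0.78. Only distances between terminals are queried. ∎
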